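# How many strands does a right-angled Artin group need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every right-angled Artin group on $n$ generators embeds quasi-isometrically in a pure braid group with $O(1.46^n)$ strands. For almost all defining graphs, $n^{O(\log n)}$ strands suffice. The previous bound was $O(n2^n)$. We also prove that exponentially many strands are necessary in the worst case, even for arbitrary injective homomorphisms.

## 1. Introduction

For a finite simple graph $\Lambda$ with vertex set $V$, $|V|=n$, put
$$G(\Lambda)=\langle V\mid [u,v]=1\text{ whenever }uv\text{ is not an edge}\rangle .$$
Thus edges record *non*-commutation. Let $b(\Lambda)$ be the least $m$ such that $G(\Lambda)$ embeds in the braid group $B_m$. Let $q(\Lambda)$ be the least $m$ such that there is an injective homomorphism from $G(\Lambda)$ to the pure braid group $P_m$ that is a quasi-isometric embedding. Clearly $b\le q$.

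**Previous results.** Crisp and Wiest [CW2] proved that $q(\Lambda)<\infty$ when $G(\Lambda)$ is of planar type. They deduced quasi-isometric embeddings in the group of area-preserving diffeomorphisms of the disc, and asked how many strands a given group needs.

Kim and Koberda [KK1] removed the planarity hypothesis, with $q(\Lambda)\le 2^{2^{n^2}}$. See [BMS] for diffeomorphism groups of other surfaces. The best general bound I know is due to Lee and Lee [LL]:
$$q(\Lambda)\le n2^{n+1}+2 .$$
They remarked that one might expect a polynomial bound, and asked whether replacing trees by planar covers gives a substantial improvement. They also proved an exponential lower bound, but only for the construction that uses immersed trees.

**New results.** Two vertex sets *touch* if they intersect or are joined by an edge. Otherwise they are *anticomplete*. Let $t(\Lambda)\ge0$ be the largest $t$ such that $\Lambda$ has two anticomplete sets of size $t$.

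**Theorem A.** There is an absolute constant $C$ such that every graph $\Lambda$ with $n\ge2$ vertices satisfies

1. $q(\Lambda)\le C\cdot1.46^n$;
2. $q(\Lambda)\le n^{C\log n}\,4^t\binom nt$, where $t=t(\Lambda)$.

In particular, $q(\Lambda)\le n^{O(\log n)}$ for a proportion $1-o(1)$ of the graphs on $n$ labelled vertices. All these embeddings are induced by embeddings in the group of area-preserving diffeomorphisms of the disc that are quasi-isometric for the $L^2$ metric.

**Theorem B.** For each $g\ge0$ there is $c_g>1$ such that, for all large $n$, some $n$-vertex graph $\Lambda$ of maximum degree at most $3$ has the following property. If $G(\Lambda)$ embeds in the mapping class group of an orientable hyperbolic surface of genus $g$ with $r$ punctures, then
$$3g-3+r\ge c_g^{\,n}.$$
The graph for $g=0$ also satisfies $b(\Lambda)\ge c_0^{\,n}$.

Hence the worst-case values of both $b$ and $q$ are $2^{\Theta(n)}$. In particular, no polynomial bound exists. (One is asserted in the early preprint [Sc], and Theorem B rules it out.) I do not determine the optimal exponential base, or whether $n^{O(\log n)}$ is optimal for typical graphs.

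## 2. From walks to braids

A *walk* in a graph is a sequence of vertices in which consecutive vertices are adjacent. A graph homomorphism $\phi:\Pi\to\Lambda$ between finite simple graphs induces a group homomorphism
$$\phi^*:G(\Lambda)\to G(\Pi),\qquad v\mapsto\prod_{y\in\phi^{-1}(v)}y .$$
Such maps are used in [CW1, KK1, LL]. The path-lifting criterion of [LL] concerns immersions and lifts from prescribed starting points. In the following criterion, the lift may depend on the entire walk.

**Lemma 1.** If every walk in $\Lambda$ is the image of a walk in $\Pi$, then $|\phi^*(u)|\ge |u|/n$ for all $u\in G(\Lambda)$. Thus $\phi^*$ is an injective quasi-isometric embedding.

*Proof.* Let $x_1^{\epsilon_1}\cdots x_r^{\epsilon_r}$ be a shortest word for $u\ne1$, with $\epsilon_i=\pm1$. Give its positions the partial order generated by $i\prec j$ whenever $i<j$ and $x_i,x_j$ are equal or adjacent. Any two linear extensions differ by swaps of consecutive incomparable positions. So each linear extension gives a shortest word for $u$.

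Some generator occurs at least $r/n$ times, and its positions form a chain. Extend this to a maximal chain $i_1\prec\dots\prec i_l$. For each $j<l$, some linear extension makes $i_j$ and $i_{j+1}$ consecutive. Their generators are adjacent or equal. If they are equal, their signs agree, because the word is shortest.

By hypothesis we can choose lifts $y_j$ of $x_{i_j}$ such that $y_j=y_{j+1}$ when $x_{i_j}=x_{i_{j+1}}$, and $y_j,y_{j+1}$ are adjacent otherwise.

We work in the universal cover of the Salvetti complex of $G(\Pi)$, a CAT(0) cube complex. A linear extension, together with an ordering of the lifts of each letter, gives an edge path from $1$ to $\phi^*(u)$. Mark the edge labelled $y_j^{\epsilon_{i_j}}$ that comes from position $i_j$, and let $H_j$ be the halfspace it enters. Changing the choices moves this edge only across squares. So $H_j$ is independent of the choices.

For a given $j$, we can make the $j$th and $(j+1)$st marked edges consecutive. They are distinct and do not span a square, so their hyperplanes are distinct and do not cross. Therefore $H_{j+1}\subsetneq H_j$.

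We can also make the first marked edge initial, or the last marked edge final. Hence $1\notin H_1$ and $\phi^*(u)\in H_l$. So at least $l\ge r/n$ hyperplanes separate $1$ from $\phi^*(u)$. ∎

From now until the end of Section 3, words have no inverse letters. Write $X^*$ for the set of words over $X\subseteq V$. Write $\mathcal W(X)$ for the set of walks in the induced graph $\Lambda[X]$, including the empty word. A *factor* of a word is a consecutive subword.

**Definition.** A *network* is a finite multigraph, with loops allowed, together with:

- two terminals $\sigma,\tau$, joined by a distinguished edge;
- a label in $V$ on every other vertex;
- some disjoint pairs of labelled vertices, called *crossing pairs*, each having two labels that are adjacent in $\Lambda$.

We require that identifying the two vertices of each crossing pair gives a planar multigraph, called the *quotient*.

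The network *reads* $x_1\cdots x_r$ if it has a walk $\sigma,y_1,\dots,y_r,\tau$ with $y_i$ labelled $x_i$. For a set $\mathcal L$ of words, let $\kappa(\mathcal L)$ be the least number of edges of a network that reads every word of $\mathcal L$. The network may read other words too.

**Lemma 2.** $q(\Lambda)\le 8\kappa(\mathcal W(V))$.

*Proof.* We adapt the disc construction of [KK1]. We use the following theorem of Clay, Leininger and Mangahas [CLM, Theorem 1.1 and §2]. Suppose finitely many connected essential non-annular subsurfaces are pairwise disjoint or overlapping, and each supports a chosen mapping class that is pseudo-Anosov on it. Then sufficiently high powers of these classes define a quasi-isometric embedding of the right-angled Artin group whose commutation relations record disjointness.

Take a network that reads $\mathcal W(V)$, with $E$ edges and no isolated vertices. Let $\Pi$ have the labelled vertices as its vertices. Join two of them if their labels are adjacent and they either form a crossing pair or are joined in the network. The labelling $\Pi\to\Lambda$ satisfies Lemma 1, so it suffices to embed $G(\Pi)$.

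Call each crossing pair, and each unpaired vertex of $\Pi$, a *cell*. By planarity we can draw, inside $D^2$, disjoint discs for the cells and disjoint bands for the edges of $\Pi$ between different cells. For a vertex $y$, let the disc $D_y$ be the union of:

- the disc of its cell;
- the nearer two thirds of each band that represents an edge at $y$;
- a small tab attached to the cell disc and belonging to no other $D_z$.

Put one puncture in each cell disc, one in the middle of each band, two in each tab, and one outside all the $D_y$. This uses $m\le 2E+E+4E+1\le8E$ punctures. Cap $D^2$ with a once-punctured disc to obtain a punctured sphere $\Sigma$.

Each $D_y$ is essential and contains at least three punctures. Non-adjacent vertices have disjoint discs. If $y,z$ are adjacent, there are punctures in $D_y\cap D_z$, in both differences, and outside the union. The two boundary curves therefore intersect essentially, and the discs overlap.

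On each $D_y$ choose a pseudo-Anosov product of Dehn twists. High powers of these define a homomorphism $G(\Pi)\to P_m$ whose composite with $P_m\to\operatorname{Mod}(\Sigma)$ is a quasi-isometric embedding. The second map is Lipschitz, so the first is a quasi-isometric embedding. It is injective because $G(\Pi)$ is torsion-free. ∎

As in [CW2, §3], the twists can be realised by area-preserving diffeomorphisms supported in the $D_y$ and away from small discs about the punctures. The Benaim–Gambaudo theorem ([BG], stated as [CW2, Theorem 11]) says that any such realisation of a quasi-isometric embedding in $P_m$ is quasi-isometric for the $L^2$ metric. This gives the last sentence of Theorem A.

## 3. Small networks

### 3.1. Basic operations

Gluing networks along their distinguished edges gives
$$\kappa(\mathcal L\cup\mathcal M)\le\kappa(\mathcal L)+\kappa(\mathcal M).\tag{1}$$

Define
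$$\mathcal L[\mathcal M]=\{w_0x_1w_1\cdots x_rw_r:\ x_1\cdots x_r\in\mathcal L,\ w_i\in\mathcal M\}.$$
If $\mathcal M$ is closed under reversal, then
$$\kappa(\mathcal L[\mathcal M])\le\kappa(\mathcal L)\,\kappa(\mathcal M).\tag{2}$$
To see this, glue a copy of a network for $\mathcal M$, along its distinguished edge, to every edge $e$ of a network for $\mathcal L$. The quotient of the copy can be drawn in a thin disc alongside $e$, so planarity is preserved.

A single labelled vertex with a loop gives $\kappa(\{x\}^*)\le4$. Since $X^*=\{x\}^*[(X\setminus\{x\})^*]$ for $x\in X$, we get
$$\kappa(X^*)\le4^{|X|}.\tag{3}$$

The words of length at most one need at most $2|X|+1$ edges. Splitting a word repeatedly at a middle letter gives
$$\kappa(\{w\in X^*:|w|<2^j\})\le(2|X|+1)^j.\tag{4}$$

These are the classical state-elimination and halving constructions of automata theory. Note that (3) already proves $q(\Lambda)<\infty$.

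### 3.2. Crossings from a communication protocol

Throughout this subsection, $X\subseteq V$ has $k\ge2$ elements, $1\le s\le k$, and

$$\text{any two }s\text{-element subsets of }X\text{ touch.}\tag{$*$}$$

All implied constants are absolute. For $h\in X$, let $\mathcal S_h$ be the family of $s$-subsets of $X$ that contain $h$. A walk with labels $x_1,\dots,x_r$ *follows* a sequence of sets $(S_i)$ if $x_j\in S_{i_j}$ for some $i_1<\dots<i_r$.

**Lemma 3.** There is $\ell=k^{O(1)}$ such that, for any $h,h'\in X$, there is a labelled graph with crossing pairs and $k^{O(1)}$ edges having the following properties.

- Its quotient is drawn in a square, with four unpaired vertices, called *ports*, one on each side.
- The left and right ports have label $h$. Every sequence of $\ell$ members of $\mathcal S_h$ is followed by a walk from the left port to the right port.
- The top and bottom ports have label $h'$. Every sequence of $\ell$ members of $\mathcal S_{h'}$ is followed by a walk from the top port to the bottom port.

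*Proof.* Suppose Alice holds $A\in\mathcal S_h$ and Bob holds $B\in\mathcal S_{h'}$. We first show that, by exchanging $O(\log k)$ bits, they can agree on $a\in A$ and $b\in B$ that are equal or adjacent.

Valiant [Va] proved that majority has a formula of logarithmic depth with binary AND and OR gates. Fixing some variables gives such a formula, of depth $O(\log k)$, that tests whether a subset of $X$ has at least $s$ elements.

Let $Z$ be the set of vertices of $X$ that do not touch $A$. By $(*)$, $|Z|<s$. So the formula is false on $Z$ and true on $B$. Following Karchmer and Wigderson [KW], the players descend the formula while preserving this property. At an AND gate, Alice names an input that is false on $Z$. At an OR gate, Bob names an input that is true on $B$. They reach a variable $b\in B\setminus Z$, and Alice then sends a suitable $a$.

The inputs that lead to a given node of the binary protocol tree form a product $\mathcal A\times\mathcal B$. Delete unreachable nodes and suppress nodes with only one child.

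For a node of height $d$, we construct a graph as in the statement, with $\mathcal A,\mathcal B$ in place of $\mathcal S_h,\mathcal S_{h'}$. It will have at most $9\cdot2^d-5$ edges and will work for sequences of length $\ell_d=5\cdot2^d-2$.

*At a leaf* with output $(a,b)$, every member of $\mathcal A$ contains $a$ and every member of $\mathcal B$ contains $b$. Take a horizontal path labelled $h,a,h$ and a vertical path labelled $h',b,h'$. Identify their middle vertices if $a=b$, and make them a crossing pair otherwise.

*At a node where Alice speaks*, the children correspond to $\mathcal A_0\times\mathcal B$ and $\mathcal A_1\times\mathcal B$, with $\mathcal A=\mathcal A_0\cup\mathcal A_1$. Place their graphs one above the other. Join the bottom port of the upper graph to the top port of the lower graph. Add a new left port joined to both old left ports, and do the same on the right. This adds five edges.

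Now consider a sequence of length $\ell_d=2\ell_{d-1}+2$. If it lies in $\mathcal B$, traverse the two graphs vertically in succession. If it lies in $\mathcal A$, reserve its first and last terms for the new ports. At least $\ell_{d-1}$ of the remaining terms lie in the same $\mathcal A_i$. Use these to traverse the corresponding graph horizontally.

Nodes where Bob speaks are symmetric. The root has height $O(\log k)$, which proves the lemma. ∎

For a set of words $\mathcal L$, let $\mathcal L_{<s}$ consist of its words that have fewer than $s$ distinct letters.

**Proposition 4.** Assume $(*)$. If $\mathcal L\subseteq X^*$ is closed under factors and reversal, then
$$\kappa(\mathcal L)\le k^{O(\log k)}\,\kappa(\mathcal L_{<s}).$$

*Proof.* Take terminals $\sigma,\tau$ and a vertex $v_h$ labelled $h$ for each $h\in X$. Add the arcs
$$\sigma\to v_h,\qquad v_h\to\tau,\qquad v_h\to v_{h'}\quad(h'\in X),$$
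and give all of these the colour $h$. Draw them in the plane with $k^{O(1)}$ transverse double crossings, no self-crossings, and an additional uncrossed edge $\sigma\tau$.

Replace each crossing by the graph of Lemma 3 for its two colours. Reflecting it if necessary, arrange that one arc runs from left to right and the other from top to bottom.

The result is a network $\mathcal N$ with $k^{O(1)}$ edges. For some $R=k^{O(1)}$, it has the following property. Given an original arc of colour $h$ and any sequence of $R$ members of $\mathcal S_h$, there is a walk from the tail of the arc to its head whose interior follows the sequence.

Let $w\in\mathcal L$. Factor it greedily as
$$w=u_1z_1\,u_2z_2\cdots u_rz_r\,u_{r+1},$$
where $u_i\in\mathcal L_{<s}$, each $z_i$ is a letter, and the set $S_i$ of letters of the *block* $u_iz_i$ has size exactly $s$.

Group the blocks into consecutive *windows* of $L=k(2R+1)$ blocks, leaving fewer than $L$ blocks at the end. In the $j$th window, some letter $h_j$ belongs to at least $2R+1$ of the sets $S_i$. Fix $2R+1$ such sets.

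Traverse $\mathcal N$ along the route $\sigma,v_{h_1},v_{h_2},\dots,\tau$. In window $j$, use the middle fixed set for $v_{h_j}$ and the last $R$ for the outgoing arc. In the first window, use the first $R$ for the arc from $\sigma$. If there is no window, use the edge $\sigma\tau$.

Thus $\mathcal N$ reads a subsequence of $w$ that contains a letter from every window. Each gap left by this subsequence, including the initial and final gaps, contains at most $2L$ of the positions $z_i$. So each gap belongs to
$$\mathcal M=\{z\in X^*:|z|\le2L\}[\mathcal L_{<s}].$$
This set is closed under reversal. By (2) and (4), $\kappa(\mathcal M)\le k^{O(\log k)}\kappa(\mathcal L_{<s})$. Applying (2) to the words read by $\mathcal N$ completes the proof. ∎

### 3.3. Proof of Theorem A

**Part (2).** Apply Proposition 4 with $X=V$ and $s=t+1$. Every word with at most $t$ distinct letters lies in $U^*$ for some $t$-set $U$. So (1) and (3) give
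$$\kappa(\mathcal W(V)_{<s})\le\binom nt4^t.$$
Lemma 2 now gives the bound.

In a uniformly random graph, the probability that two anticomplete $s$-sets exist is at most $n^{2s}2^{-s^2}$. This tends to zero for $s=\lceil3\log_2n\rceil$, which proves the assertion about almost all graphs.

For part (1) we need one more lemma.

**Lemma 5.** Fix $0<\alpha\le1/2$ and $\gamma>1/(1-\alpha)$. Let $k=|X|$ be sufficiently large in terms of $\alpha$ and $\gamma$, and put $d=\lceil\sqrt k\rceil$. Suppose $(*)$ holds for $s=\lfloor\alpha k\rfloor+1$. If $\mathcal L\subseteq X^*$ is closed under factors and reversal, then
$$\kappa(\mathcal L)\le\gamma^d\max_{U\subseteq X,\ |U|=k-d}\kappa(\mathcal L\cap U^*).$$

*Proof.* A uniformly random $(k-d)$-subset of $X$ contains a given set of size at most $\alpha k$ with probability at least $\theta=(1-\alpha-d/k)^d$. Choose $\lceil k/\theta\rceil$ such subsets independently. With probability at least $1-2^ke^{-k}>0$, every set of size at most $\alpha k$ lies in one of them.

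By (1) and Proposition 4, the stated inequality holds with $\gamma^d$ replaced by
$$k^{O(\log k)}\lceil k/\theta\rceil=\left(\frac1{1-\alpha}+o(1)\right)^d .$$
For large $k$ this is at most $\gamma^d$. ∎

**Part (1).** Put $c=1.46$. Then $c>16/11$ and $c^{11}>64$. Choose $\beta>2$ with $\beta^6<c^{11}$.

For $\alpha=1/2$, condition $(*)$ always holds, because the two sets intersect. Lemma 5 and induction, with (3) for small sets, therefore give an absolute constant $C_1$ such that
$$\kappa(Y^*)\le C_1\beta^{|Y|}\qquad\text{for all }Y\subseteq V.\tag{5}$$

We prove $\kappa(\mathcal W(X))\le C_2c^k$ by induction on $k=|X|$. Let $k_0$ be a sufficiently large absolute constant and put $C_2=4^{k_0}$. Then (3) covers $k\le k_0$. For $k>k_0$, put $s=\lfloor5k/16\rfloor+1$.

If $(*)$ holds, Lemma 5 with $\alpha=5/16$ and $\gamma=c$ gives
$$\kappa(\mathcal W(X))\le c^d\,C_2c^{k-d}=C_2c^k.$$

Otherwise $X$ contains anticomplete $s$-sets $A$ and $B$. Let $Y=X\setminus(A\cup B)$, so that $|Y|\le6k/16$. A walk in $\Lambda[X]$ that avoids $Y$ stays in $A$ or stays in $B$. Hence
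$$\mathcal W(X)\subseteq Y^*[\mathcal W(A)\cup\mathcal W(B)].$$
By (1), (2), (5) and induction,
$$\kappa(\mathcal W(X))\le C_1\beta^{6k/16}\cdot2C_2c^{5k/16+1}
=2cC_1\left(\frac{\beta^6}{c^{11}}\right)^{k/16}C_2c^k .$$
This is at most $C_2c^k$ once $k_0$ is large enough, and that condition on $k_0$ does not involve $C_2$. Lemma 2 completes the proof. ∎

## 4. The exponential lower bound

Fix $g$, and let $\Sigma$ be a complete finite-area hyperbolic surface of genus $g$ with $r$ punctures. It contains at most $3g-3+r$ pairwise disjoint simple closed geodesics. From an embedding of a suitable $G(\Lambda)$, we will produce exponentially many.

### 4.1. Random connected sets in a surface

A *region* is a nonempty subset of $\Sigma$ in which any two points are joined by a piecewise geodesic path within the subset.

**Lemma 6.** There are $d_0>0$ and $0<\eta<1$, depending only on $g$, such that the intersection graph of any $M$ regions, with repetitions allowed, satisfies:

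- (a) If it has no $4$-cycle, it has at most $d_0M$ edges.
- (b) If $M\ge2$ and it has at most $\eta M^2$ edges, it has two anticomplete sets of size at least $\eta M$.

*Proof.* Both statements hold for the graphs that contain no induced subdivision of a fixed graph $F$, with constants depending only on $F$. Statement (a) is due to Kühn and Osthus [KO]. Statement (b) is due to Chudnovsky, Scott, Seymour and Spirkl [CSSS, 1.4].

Choose $h$ such that $K_h$ does not embed in genus $g$. Let $F$ be $K_h$ with every edge subdivided once. Choose a point in each nonempty pairwise intersection of the regions. Replace each region by a finite connected piecewise geodesic graph inside it that contains its chosen points. This preserves the intersection graph.

An induced subdivision of $F$ would give $h$ disjoint connected graphs, with every pair joined by a further connected graph. These connecting graphs would be disjoint from each other, and each would meet only its own pair. Thus $K_h$ would be a minor of a graph embedded in $\Sigma$, which is impossible. ∎

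Let $\mu_p$ be the law of a random subset of $[k]=\{1,\dots,k\}$ that contains each element independently with probability $p$. A family of sets is *decreasing* if it is closed under taking subsets.

**Lemma 7.** There is a rational $p\in(0,1)$, depending only on $g$, with the following property. For each $A\subseteq[k]$, let $C(A)$ be a region or the empty set, and suppose that
$$A\cap B=\varnothing\ \Longrightarrow\ C(A)\cap C(B)=\varnothing .$$
Let $\mathcal D$ be a nonempty decreasing family. If $A,A'$ are independent with law $\nu=\mu_p(\,\cdot\mid\mathcal D)$, then
$$\theta:=\mathbb P\big(C(A)\cap C(A')\ne\varnothing\big)\le\eta/4.$$

*Proof.* Fix a $D$-regular graph $I$ without $4$-cycles, where $D\ge8d_0/\eta$. For example, take the incidence graph of a large projective plane. Let $I$ have $M$ vertices, and put $p=1/M$.

Independently for each $a\in[k]$, choose a random set $J_a\subseteq V(I)$ as follows. It equals any given edge with probability $p^2$, equals any given singleton with probability $p-Dp^2$, and is empty otherwise. The specified probabilities are nonnegative and sum to at most $Mp=1$.

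Put $W_i=\{a:i\in J_a\}$. Each $W_i$ has law $\mu_p$. For distinct $i,j$, the sets $W_i,W_j$ are independent if $ij$ is an edge of $I$, and disjoint otherwise.

Harris's inequality [Ha] gives $\nu(\mathcal E)\le\mu_p(\mathcal E)$ for every increasing family $\mathcal E$. By Strassen's coupling theorem [St], a set with law $\mu_p$ can therefore be randomly thinned to a subset with law $\nu$. Thin each $W_i$ to a set $A_i$ in this way, using independent auxiliary randomness.

The intersection graph of the nonempty sets $C(A_i)$ is a subgraph of $I$. By Lemma 6(a), it has at most $d_0M$ edges. Each edge of $I$ occurs in it with probability $\theta$. Hence $\theta DM/2\le d_0M$, and so $\theta\le\eta/4$. ∎

Fix this $p$ and write $\mu=\mu_p$.

### 4.2. Regions from an embedding

Call $S\subseteq V$ *irreducible* if $|S|\ge2$ and $\Lambda[S]$ is connected. The subgroup $G(S)$ generated by such a set contains a nonabelian free group.

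It is also torsion-free and acylindrically hyperbolic, and hence so are its nontrivial normal subgroups. These normal subgroups are therefore neither abelian nor direct products of two infinite groups [Os, Corollary 1.5 and §§7–8]. It follows that
$$[N,N']\ne1\quad\text{for all nontrivial normal subgroups }N,N'\text{ of }G(S).\tag{6}$$
Indeed, otherwise $N\cap N'$ would be abelian, hence trivial, and $NN'$ would be a direct product. In particular, $G(S)$ has trivial centre.

Let $\rho:G(\Lambda)\to\operatorname{Mod}(\Sigma)$ be a homomorphism that is injective on $G(S)$ for every irreducible $S$. This covers both cases of Theorem B, because the map from $B_m$ to the mapping class group of the $(m+1)$-punctured sphere has central kernel.

We use standard Nielsen–Thurston theory [BLM, Iv], decomposing generators into components as in [KK2]. The endomorphism $v\mapsto v^e$ of $G(\Lambda)$ is injective for $e\ge1$ and preserves each $G(S)$. So we may assume that every $\rho(v)$ is pure.

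The *pieces* of a pure mapping class are the geodesics of its canonical reduction system and the open complementary components on which it is pseudo-Anosov. Every piece contains a simple closed geodesic. Write
$$\rho(v)=\prod_Y f_{v,Y},$$
where $Y$ runs over the pieces of $\rho(v)$. If $Y$ is a curve, $f_{v,Y}$ is a possibly trivial power of the twist about it. Otherwise $f_{v,Y}$ is supported in $Y$. Factors with disjoint pieces commute.

If pure classes $f$ and $f'$ commute, then **any piece of $f$ and any piece of $f'$ are equal or disjoint**. To see this, note that $f'$ preserves the canonical reduction system of $f$. So no curve of that system crosses a canonical reduction curve of $f'$ or meets a pseudo-Anosov piece of $f'$. The same holds with $f$ and $f'$ exchanged. Two pseudo-Anosov pieces that meet must therefore contain each other.

For irreducible $S$, consider the pairs $(v,Y)$ with $v\in S$ and $Y$ a piece of $\rho(v)$. Join two pairs when their pieces meet. A *cluster* of $S$ is a connected component $K$ of this graph. Its *support*, the union of its pieces, is a region.

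On the free group $F(S)$, define
$$\rho_K:F(S)\to\operatorname{Mod}(\Sigma),\qquad v\mapsto\prod_{Y:\,(v,Y)\in K}f_{v,Y}.$$
Call $K$ *faithful* if $\ker\rho_K$ has trivial image in $G(S)$. In that case the image of $\rho_K$ surjects onto $G(S)$.

**Lemma 8.** Let $S$ and $S'$ be irreducible.

- (a) $S$ has a faithful cluster.
- (b) If $S'\subseteq S$, every faithful cluster of $S$ contains a faithful cluster of $S'$.
- (c) If $S$ and $S'$ are anticomplete, a faithful cluster of $S$ and a faithful cluster of $S'$ have disjoint supports.

*Proof.* Suppose $K_1,\dots,K_j$ are clusters of $S$ and $\bigcap_i\ker\rho_{K_i}$ has trivial image in $G(S)$. Then some $K_i$ is faithful. Otherwise, by (6), the iterated commutator of the kernels would have nontrivial image, although it lies in their intersection.

For (a), the maps $\rho_K$ for the different clusters of $S$ have commuting images. Their product is the map induced by $\rho$, which is injective on $G(S)$. So the preceding observation applies.

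For (b), let $K$ be a faithful cluster of $S$. Its pairs $(v,Y)$ with $v\in S'$ form a union of clusters $K_i$ of $S'$, and $\rho_K|_{F(S')}=\prod_i\rho_{K_i}$. Hence $\bigcap_i\ker\rho_{K_i}$ has trivial image in $G(S')\le G(S)$. Apply the observation to $S'$.

For (c), suppose the supports of faithful clusters $K$ and $K'$ meet. Every generator in $S$ commutes with every generator in $S'$, so $K$ and $K'$ share a piece $Y$. Any piece of $K$ that meets $Y$ equals $Y$, because $Y$ is a piece of a generator in $S'$. By connectedness, all pieces of $K$ equal $Y$.

If $Y$ is a curve, the image of $\rho_K$ is cyclic. Otherwise, restriction to $Y$, regarded as a punctured surface, sends that image into the centraliser of a pseudo-Anosov class. This centraliser is virtually cyclic [Iv]. The kernel of the restriction consists of boundary multitwists and is abelian.

In both cases the image of $\rho_K$ is virtually solvable, so it cannot surject onto $G(S)$. This is a contradiction. ∎

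### 4.3. The graphs

Put $\delta=p/6$. For all large $k$, there is a graph $H$ on $[k]$ with at most $2k/\delta^2$ edges in which any two disjoint sets of size at least $\delta k$ are joined by an edge.

Indeed, include each edge independently with probability $2/(\delta^2k)$. The edge bound holds with probability at least $1/2$, by Markov's inequality. The other property fails with probability at most $3^ke^{-2k}$.

Construct $\Lambda$ as follows. Replace each vertex $a$ of $H$ by a path $Q_a$ with $\deg(a)+1$ vertices. For each edge $ab$, add a new vertex joined to one vertex of $Q_a$ and one vertex of $Q_b$. Use each path vertex for at most one edge. Then $\Lambda$ has maximum degree at most $3$ and at most $(1+6/\delta^2)k$ vertices.

Given a large $n$, take $k=\lfloor n/(1+6/\delta^2)\rfloor$ and add isolated vertices to reach exactly $n$ vertices. We may assume $\delta k\ge2$.

Call $A\subseteq[k]$ *large* if $H[A]$ has a component with at least $\delta k$ vertices. By the choice of $H$, this component is unique. Let $S(A)\subseteq V(\Lambda)$ consist of the paths and new vertices that correspond to its vertices and edges. Then:

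- $S(A)$ is irreducible.
- If $A$ is large and $A\subseteq B$, then $B$ is large and $S(A)\subseteq S(B)$.
- If $A$ and $B$ are large and disjoint, then $S(A)$ and $S(B)$ are anticomplete.

Every $A$ with $|A|\ge3\delta k$ is large. Otherwise some union of components of $H[A]$ would have size in $[\delta k,2\delta k)$. It would be anticomplete to the rest of $A$, contradicting the choice of $H$.

Since $3\delta=p/2$, the Chernoff bound gives
$$\mu\{A:A\text{ is not large}\}\le\varepsilon:=e^{-pk/8}.\tag{7}$$

### 4.4. Proof of Theorem B

Take this $\Lambda$, and let $\rho$ be as in §4.2. For $U\subseteq\Sigma$, let $\mathcal D(U)$ consist of all sets $A\subseteq[k]$ that are not large, together with all large $A$ for which $S(A)$ has a faithful cluster supported in $U$.

By Lemma 8(b), $\mathcal D(U)$ is decreasing. By Lemma 8(a), $\mu(\mathcal D(\Sigma))=1$.

**Claim.** If $\mu(\mathcal D(U))\ge2\varepsilon$, there are disjoint sets $U_1,U_2\subseteq U$ such that
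$$\mu(\mathcal D(U_i))\ge\frac\eta2\,\mu(\mathcal D(U))\qquad(i=1,2).$$

*Proof.* For each large $A\in\mathcal D(U)$, choose the support $C(A)\subseteq U$ of a faithful cluster of $S(A)$. For all other $A$, put $C(A)=\varnothing$. By Lemma 8(c), this assignment satisfies the hypothesis of Lemma 7.

Let $\nu=\mu(\,\cdot\mid\mathcal D(U))$, and let $\nu'$ be $\nu$ conditioned on $A$ being large. By (7), this event has $\nu$-probability at least $1/2$. So Lemma 7 shows that $C(A)$ and $C(A')$ meet with probability at most $\eta$ when $A,A'$ are independent with law $\nu'$.

The probabilities $\nu'(A)$ are rational. Choose a common denominator $M\ge2$, and take $M\nu'(A)$ copies of each $C(A)$. The intersection graph of these $M$ regions has at most $\eta M^2$ edges.

By Lemma 6(b), there are families $\mathcal A_1,\mathcal A_2$ of large members of $\mathcal D(U)$, each with $\nu'(\mathcal A_i)\ge\eta$, such that the two sets
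$$U_i=\bigcup_{A\in\mathcal A_i}C(A)$$
are disjoint. Since $\mathcal A_i\subseteq\mathcal D(U_i)$ and $\nu(\mathcal A_i)\ge\eta/2$, the claim follows. ∎

Put
$$j=\left\lfloor\frac{pk/8-\ln2}{\ln(2/\eta)}\right\rfloor,$$
so that $(\eta/2)^j\ge2\varepsilon$. Starting from $\Sigma$, apply the claim for $j$ rounds. This gives $2^j$ pairwise disjoint sets $U$, each with $\mu(\mathcal D(U))\ge2\varepsilon$.

By (7), each of these families $\mathcal D(U)$ contains a large set. So each $U$ contains the support of a cluster, and hence a simple closed geodesic. Therefore
$$3g-3+r\ge2^j.$$
The constants $p,\eta,\delta$ depend only on $g$, and $k$ is linear in $n$. Thus $2^j\ge c_g^{\,n}$ for some $c_g>1$ and all large $n$.

For an embedding in $B_m$, take $g=0$ and $r=m+1$. This gives $m-2\ge c_0^{\,n}$. ∎
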